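\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm,a4wide}

\newcommand{\qed}{\hfill $\square$}
\newcommand{\mbR}{\mathbb R}
\newcommand{\mbC}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname*{av}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The Keller--Osserman condition for a cycle of semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
\noindent{\bf Abstract }--
We consider cyclic systems $\Delta u_i=f_i(u_{i+1})$ of $n$ equations whose nonlinearities are only assumed to be continuous, nondecreasing, and positive on $(0,\infty)$. We first give a necessary and sufficient condition for radial solutions to blow up. It is a series test, which becomes an explicit integral test when $n=2$. We then ask whether this condition also governs solutions without symmetry, for which no comparison principle is available. For $n=2$ we prove that it is equivalent both to the absence of nontrivial entire solutions and to a universal interior bound. For every $n\geq3$ we show that these equivalences hold under a mild growth assumption, and that without the assumption the universal bound can fail.
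}
\end{quote}

\section{Introduction}

The equation $\Delta u=f(u)$ describes the steady state of a diffusing substance that is absorbed at a rate depending on its concentration. A basic question is whether the absorption is strong enough to bound the concentration, however much is supplied through the boundary. Let $f:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing, and positive on $(0,\infty)$, and let $F(t)=\int_0^tf$. We refer to
\begin{equation}\label{KO}
\int_1^\infty\frac{dt}{\sqrt{F(t)}}<\infty
\end{equation}
as the \emph{Keller--Osserman condition}.

For a single equation the question was answered by Keller \cite{Kel57} and Osserman \cite{Oss57}. Condition \eqref{KO} is equivalent to each of the following properties: \emph{(i)} positive radial solutions blow up at a finite radius, \emph{(ii)} there is no nontrivial nonnegative solution on the whole of $\mbR^N$, and \emph{(iii)} every nonnegative solution in an open set obeys a bound that depends only on the distance to the boundary. Properties \emph{(ii)} and \emph{(iii)} are proved by comparison with radial solutions, and so they extend to the inequality $\Delta u\geq f(u)$.

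Much less is understood for the system
\begin{equation}\label{two}
\Delta u=f(v),\qquad \Delta v=g(u),
\end{equation}
where $g$ satisfies the same assumptions as $f$, and for the longer cycles
\begin{equation}\label{sys}
\Delta u_i=f_i(u_{i+1}),\qquad i=1,\dots,n,\qquad u_{n+1}:=u_1 .
\end{equation}
There are two new difficulties. First, a rapidly growing nonlinearity can compensate for a slowly growing one, and the two may exchange roles infinitely often. Second, there is no comparison principle: with the boundary values held fixed, raising $v$ lowers $u$. Radial solutions therefore do not serve as barriers.

When $f(t)=t^p$ and $g(t)=t^q$, the threshold is known to be $pq=1$. Entire solutions are constructed in \cite{LW00}, and a priori estimates are obtained in \cite{BG99,BGY13}. In particular, the authors of \cite{BGY13} prove \emph{(ii)} and \emph{(iii)} whenever $pq>1$, even for inequalities and quasilinear operators. For general nonlinearities the literature mostly concerns radial solutions, often with weights. It gives sufficient conditions for existence in terms of compositions of $f$ and $g$ \cite{CR02,Cov15} or of the sum $f+g$ \cite{ZSX11}; see also \cite{Cov25}. Sharp integral tests are known for higher order inequalities with one convex nonlinearity \cite{KS19}, which include cycles whose other nonlinearities are linear. They are also known for radial solutions of a system with a gradient term in which one nonlinearity is a power \cite{Sin15}. In recent related work \cite{Dev26}, a necessary condition and a sufficient condition are shown to agree under a polynomial growth restriction. To our knowledge, no necessary and sufficient condition has been published for \eqref{two} with arbitrary $f$ and $g$.

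We are thus led to three questions: \emph{(i)} which condition on $f_1,\dots,f_n$ replaces \eqref{KO} for radial solutions? \emph{(ii)} Does it exclude entire solutions without symmetry? \emph{(iii)} Does it imply a universal bound? Our results are as follows.
\begin{itemize}
\item[\emph{(i)}] For every $n$ we give a series whose convergence is equivalent to radial blow-up (Section~\ref{Rad}). For \eqref{two}, with $G(t)=\int_0^tg$, the series converges if and only if
\begin{equation}\label{crit}
\int_1^\infty\sqrt{\frac{s}{F^{-1}(s)\,G^{-1}(s)}}\;\frac{ds}{f(F^{-1}(s))\;g(G^{-1}(s))}<\infty .
\end{equation}
\item[\emph{(ii)}] We prove that \eqref{two} has no nontrivial nonnegative entire solution if and only if \eqref{crit} holds, with no further assumption on $f$ and $g$. For $n\geq3$ we prove the corresponding statement under a mild growth assumption (Sections~\ref{Har} and \ref{Uni}).
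\item[\emph{(iii)}] In the same two settings we obtain a universal bound that is sharp up to constants (Section~\ref{Uni}). Without the growth assumption, we show that it fails for every $n\geq3$, and also for $n=2$ if the equations are relaxed to inequalities (Section~\ref{Cex}).
\end{itemize}
In dimension $N\geq 2$, radial blow-up therefore implies a universal bound for all choices of the nonlinearities exactly when $n\leq2$. Two equations are special because of an inequality of Harnack type (Theorem~\ref{key}): every nonnegative solution of \eqref{two} satisfies
\[
\max_{\bar B(x,\rho)}v\;\geq\; v(x)+c\,\rho^2\,g\big(c\,u(x)\big),
\]
where $c>0$ depends on the dimension but not on $f$ or $g$. We do not settle question \emph{(ii)} for $n\geq3$ without the growth assumption. We return to it in Section~\ref{Ill}, after two examples.

Throughout, $N\geq1$ is the dimension, and $B(x,\rho)$ and $\bar B(x,\rho)$ are the open and closed balls in $\mbR^N$. We write $|E|$ for the Lebesgue measure of $E$, and $\av_E w$ for the average of $w$ over a ball or sphere $E$. Vectors with $n$ entries are set in bold, their indices are read modulo $n$, and inequalities between them are entrywise. The vector of $1$'s is denoted by $\bm 1$.

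\section{Preliminaries and notation}\label{Pre}

We always assume that $f_1,\dots,f_n:[0,\infty)\to[0,\infty)$ are continuous, nondecreasing, and positive on $(0,\infty)$. When $n=2$ we also write $(u,v,f,g)$ for $(u_1,u_2,f_1,f_2)$. A \emph{solution} in an open set $\Omega\subseteq\mbR^N$ is a continuous map $\bm u:\Omega\to[0,\infty)^n$ that satisfies \eqref{sys} in the sense of distributions. A \emph{subsolution} is defined in the same way with $\Delta u_i\geq f_i(u_{i+1})$. Either is \emph{entire} if $\Omega=\mbR^N$, in which case we set $\dist(x,\partial\Omega)=\infty$. We say that solutions (or subsolutions) are \emph{universally bounded} if for each $\rho>0$ there is $M<\infty$ such that $\bm u(x)\leq M\bm 1$ for every solution (or subsolution) in $B(x,\rho)$.

A \emph{radial solution} is a maximally extended solution $\bm u(x)=\bm u(|x|)$ of
\begin{equation}\label{radial}
u_i(t)=u_i(0)+\int_0^t\tau^{1-N}\int_0^\tau\sigma^{N-1}f_i(u_{i+1}(\sigma))\,d\sigma\,d\tau .
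\end{equation}
By Schauder's theorem there is at least one for each $\bm u(0)\geq\bm 0$. Its components are nondecreasing, and it can be continued for as long as it is bounded. If $u_{i+1}$ is bounded on a finite interval, then so is $u_i$. A radial solution is therefore either entire, or else all of its components tend to infinity at the same finite radius. In the second case we say that it \emph{blows up}.

Our criterion is expressed through a sequence of levels at which the $n$ equations share a common length scale. A \emph{ladder} is a sequence $(\bm a_k,r_k)_{k\geq0}$ in $(0,\infty)^n\times(0,\infty)$ such that, for all $k$,
\begin{itemize}
\item[(L1)] $\frac12\,r_k^2\,f_i(a_{k,i+1}/2)\leq a_{k,i}\leq r_k^2\,f_i(a_{k,i+1})$ for every $i$,
\item[(L2)] $\min_i\, a_{k+1,i}/a_{k,i}=2$.
\end{itemize}
Thus every component at least doubles from one level to the next, and some component exactly doubles. The latter component may change with $k$. We let
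\[
R_k=\sum_{j\geq k}r_j .
\]
To construct a ladder, define
\[
\Psi(r,y)=r^2f_1\big(r^2f_2(\cdots r^2f_{n-1}(r^2y)\cdots)\big),
\]
with $\Psi(r,y)=r^2y$ when $n=1$. For $y>0$ this function increases continuously and strictly from $0$ to $\infty$ with $r$. For each $t>0$ there is thus a unique $r(t)>0$, continuous in $t$, such that
\begin{equation}\label{bal}
\Psi(r(t),f_n(t))=t .
\end{equation}
Set $a_n(t)=r(t)^2f_n(t)$ and $a_i(t)=r(t)^2f_i(a_{i+1}(t))$ for $i<n$, so that $a_1(t)=t$.

\begin{lemma}\label{ladder}
Given $t_0>0$, let $t_{k+1}$ be the smallest $t>t_k$ with $\bm a(t)\geq2\bm a(t_k)$. Then $(\bm a(t_k),r(t_k))_{k\geq0}$ is well defined and is a ladder.
\end{lemma}
\textbf{Proof:} Since $a_i=r^2f_i(a_{i+1})$ for every $i$, (L1) holds. By continuity, it remains to show that each $a_i(t)$ is nondecreasing and tends to infinity. Let $t<t'$. If $r(t')\geq r(t)$, then $a_i(t')\geq a_i(t)$ for $i=n,n-1,\dots$ in turn. If $r(t')<r(t)$, then $a_i(t')>a_i(t)$ implies $f_i(a_{i+1}(t'))>f_i(a_{i+1}(t))$, so that $a_i(t')>a_i(t)$ for $i=1,2,\dots$ in turn. Finally, suppose that $a_i(t)\to\infty$ while $a_{i+1}(t)$ is bounded. Then $r(t)\to\infty$, and so $a_{i+1}=r^2f_{i+1}(a_{i+2})\to\infty$, a contradiction. As $a_1(t)=t$, all components tend to infinity. \qed

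\medskip
When $n=1$ and $t_0=1$ we obtain $r_k=(2^k/f(2^k))^{1/2}$, and $R_0<\infty$ is the dyadic form of \eqref{KO}.

We will use three classical facts about subharmonic functions, whose short proofs we include.

\begin{lemma}\label{basic}
There is $\kappa=\kappa(N)>0$ such that the following hold for every continuous function $w$ on $\bar B(x,\rho)$.
\begin{itemize}
\item[(i)] If $\Delta w\geq h\geq0$ in $B(x,\rho)$, with $h$ bounded and measurable, then
\[
\av_{\partial B(x,\rho)}w\geq w(x)+\kappa\rho^{2-N}\int_{B(x,7\rho/8)}h .
\]
\item[(ii)] If $w\geq0$ and $0\leq\Delta w\leq\Lambda$ in $B(x,\rho)$, then $w\geq\kappa w(x)-\rho^2\Lambda$ on $B(x,\rho/2)$.
\item[(iii)] If $w$ is subharmonic and $m(t)=\max_{\bar B(x,t)}w$, then the maximum is attained on $\partial B(x,t)$, and there is a nondecreasing $\mu:(0,\rho)\to[0,\infty)$ such that
\[
m(t')-m(t)=\int_t^{t'}\mu(\sigma)\,\sigma^{1-N}d\sigma,\qquad 0<t<t'\leq\rho .
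\]
\end{itemize}
\end{lemma}
\textbf{Proof:} Assertion \emph{(i)} holds because the Green function of the ball with pole $x$ is at least $\kappa\rho^{2-N}$ on $B(x,7\rho/8)$. For \emph{(ii)}, the harmonic function $W$ with the same boundary values as $w$ satisfies $w\leq W\leq w+\rho^2\Lambda/(2N)$, and Harnack's inequality gives $W\geq\kappa W(x)$ on $B(x,\rho/2)$. For \emph{(iii)}, the maximum principle on annuli shows that $m$ is a nondecreasing convex function of $\int_1^t\sigma^{1-N}d\sigma$ (Hadamard's three spheres theorem). We take $\mu$ to be its right derivative in this variable. \qed

\section{Radial blow-up criteria}\label{Rad}

We fix a ladder for the rest of the paper. The following theorem shows, in particular, that the convergence of $R_0$ does not depend on this choice.

\begin{theorem}\label{radthm}
If $R_0=\infty$, then every radial solution is entire. If $R_0<\infty$, then every radial solution that is not identically zero blows up. When $n=2$, we have $R_0<\infty$ if and only if \eqref{crit} holds.
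\end{theorem}

The proof rests on three lemmas. The first bounds from below the distance between successive first passages through the levels of the ladder.

\begin{lemma}\label{slow}
A radial solution with $\bm u(0)\leq\bm a_k/4$ is defined at least on $[0,R_k/6)$.
\end{lemma}
\textbf{Proof:} We may assume that the solution blows up. Let $\tau_{k-1}=0$, and for $j\geq k$ let $\tau_j$ be the first radius at which $u_i=a_{j,i}/2$ for some $i$. By \eqref{radial} and (L1), on $(0,\tau_j]$ every component satisfies
\[
u_i''\leq f_i(u_{i+1})\leq f_i(a_{j,i+1}/2)\leq 2a_{j,i}/r_j^2 .
\]
We multiply by $u_i'\geq0$ and integrate, using $u_i'(0)=0$ and $u_i\leq a_{j,i}/2$. This gives $u_i'\leq\sqrt2\,a_{j,i}/r_j$ on $[0,\tau_j]$. By (L2), or by assumption when $j=k$, we have $\bm u(\tau_{j-1})\leq\bm a_j/4$. Some component therefore increases by at least $a_{j,i}/4$ on $[\tau_{j-1},\tau_j]$, and so $\tau_j-\tau_{j-1}\geq r_j/(4\sqrt2)\geq r_j/6$. We now sum over $j\geq k$. \qed

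\medskip
We state the converse in a form that does not require symmetry. For $c\in(0,1]$, we say that a subsolution in $\Omega$ is \emph{$c$-propagating} if
\begin{equation}\label{prop}
\max_{\bar B(y,\sigma)}u_i\geq c\,\sigma^2f_i\big(c\,u_{i+1}(y)\big)
\end{equation}
for every $i$ and every ball $\bar B(y,\sigma)\subset\Omega$ such that $c\,u_{i+1}(y)\geq1$. This property is preserved when $c$ is decreased. The next proof follows a convergent chain of points along which the solution is unbounded, a device familiar from \cite{Dom57,PQS07}.

\begin{lemma}\label{climb}
Let $\bm u$ be a $c$-propagating subsolution in $\Omega$, and suppose that $R_0<\infty$.
\begin{itemize}
\item[(i)] If $\bm a_k\geq\bm 1$ and $u_i(x)\geq a_{k,i}/c$ for some $i$, then $\dist(x,\partial\Omega)\leq2nR_k/c$.
\item[(ii)] If $\Omega=\mbR^N$, then $\bm u\equiv\bm 0$.
\end{itemize}
\end{lemma}
\textbf{Proof:} \emph{(i).} Suppose that $\bar B(x,2nR_k/c)\subset\Omega$. Let $j\geq k$, and let $y$ satisfy $u_{l+1}(y)\geq a_{j,l+1}/c$ and $\bar B(y,2r_j/c)\subset\Omega$. By \eqref{prop} and (L1), this ball contains a point $y'$ with
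\[
u_l(y')\geq\frac{4r_j^2}{c}\,f_l(a_{j,l+1})\geq\frac{2a_{j,l}}{c}.
\]
The step can be repeated from $y'$, with the index lowered by one. After at least one and at most $n$ steps we reach an index $l$ for which $a_{j+1,l}=2a_{j,l}$, and hence a point at which $u_l\geq a_{j+1,l}/c$. We have passed from level $j$ to level $j+1$ over a distance of at most $2nr_j/c$. If we start from $x$ at level $k$, all the balls used lie in $\bar B(x,2nR_k/c)$, so every level is reached. Since $\bm a_j\geq2^{j-k}\bm 1$, the continuous map $\bm u$ is unbounded on a compact set, which is impossible.

\emph{(ii).} By \emph{(i)} we have $\bm u\leq M\bm 1$ for some $M$. Suppose that $u_{i+1}(y)=2\alpha>0$. By the mean value inequality, $\{u_{i+1}\geq\alpha\}$ fills a proportion at least $\alpha/M$ of every ball centred at $y$. On this set $f_i(u_{i+1})\geq f_i(\alpha)>0$. Lemma~\ref{basic}\emph{(i)} with $\rho\to\infty$ then shows that $u_i$ is unbounded, a contradiction. \qed

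\medskip
For $n=2$ there is a ladder whose series can be compared with an integral. For $s>0$ let
\[
a(s)=G^{-1}(s),\quad b(s)=F^{-1}(s),\quad \varrho(s)=\sqrt{\frac{a(s)b(s)}{s}},\quad I(s)=\int_s^\infty\frac{a'(\sigma)b'(\sigma)}{\varrho(\sigma)}\,d\sigma .
\]
Since $a'=1/g(a)$ and $b'=1/f(b)$, the integral in \eqref{crit} is $I(1)$.

\begin{lemma}\label{integral}
Let $n=2$ and $s_0>0$. Let $s_{k+1}$ be the smallest $s$ with $a(s)\geq2a(s_k)$ and $b(s)\geq2b(s_k)$. Then $\bm a_k=(a(s_k),b(s_k))$ and $r_k=\varrho(s_k)$ form a ladder, and for this ladder
\[
I(s_0)\leq R_0\leq2\varrho(s_0)+6I(s_0).
\]
\end{lemma}
\textbf{Proof:} Property (L2) is immediate. Property (L1) follows from $\frac12bf(b/2)\leq s\leq bf(b)$ and $\frac12ag(a/2)\leq s\leq ag(a)$.

Let $I_k=\int_{s_k}^{s_{k+1}}a'b'/\varrho$. By symmetry we may assume that $b(s_{k+1})=2b(s_k)$. The function $a$ is concave with $a(0)=0$, so $a(s)/s$ is nonincreasing and $a'(s)\leq a(s)/s$. On $[s_k,s_{k+1}]$ we therefore have $\varrho\leq\sqrt2\,r_k$ and $a'b'/\varrho\leq\varrho\,b'/b$. Hence $I_k\leq\sqrt2\,r_k\log2\leq r_k$, which proves the first inequality.

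Both $a'$ and $b'$ are nonincreasing, so Chebyshev's integral inequality gives
\[
\int_{s_k}^{s_{k+1}}a'b'\geq\frac{\big(a(s_{k+1})-a(s_k)\big)\big(b(s_{k+1})-b(s_k)\big)}{s_{k+1}-s_k}\geq\frac{r_{k+1}^2}{4}.
\]
Using $\varrho\leq\sqrt2\,r_k$ again, we obtain $6I_k\geq r_{k+1}^2/r_k\geq2r_{k+1}-r_k$. Summing over $0\leq k<j$ gives $6I(s_0)\geq r_1+\dots+r_j-r_0$, and we let $j\to\infty$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{radthm}:} If $R_0=\infty$, we apply Lemma~\ref{slow} with $k$ so large that $\bm u(0)\leq\bm a_k/4$. For the converse, \eqref{radial} and the bound $\tau^N-t^N\geq\tau^{N-1}(\tau-t)$ give $u_i'(\tau)\geq(\tau-t)f_i(u_{i+1}(t))/N$ for $\tau\geq t$. Thus
\[
u_i(t+\sigma)\geq\frac{\sigma^2}{2N}\,f_i(u_{i+1}(t)).
\]
Every radial solution is therefore $\frac1{2N}$-propagating, and Lemma~\ref{climb}\emph{(ii)} applies. These arguments hold for any ladder, so the last assertion follows from Lemma~\ref{integral}. \qed

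\section{Solutions without symmetry}\label{Gen}

\subsection{A Harnack-type inequality}\label{Har}

In view of Lemma~\ref{climb}, our task is to verify \eqref{prop}. The obstacle is that a nonnegative subharmonic function can be large at a point and yet small outside a very thin set. If $g$ grows slowly, such a set contributes almost nothing to $\Delta v=g(u)$. We show that this does no harm when $\Delta u$ is a monotone function of $v$ itself.

\begin{theorem}\label{key}
There is $c=c(N)\in(0,1]$ with the following property. If $u,v\geq0$ are continuous on $\bar B(x,\rho)$ and satisfy $\Delta u=f(v)$ and $\Delta v\geq g(u)$ in $B(x,\rho)$, then
\[
\max_{\bar B(x,\rho)}v\geq v(x)+c\,\rho^2g\big(c\,u(x)\big).
\]
\end{theorem}

We first study a normalised problem. Let $U,V\geq0$ be continuous on $\bar B(0,1)$, and suppose that
\begin{equation}\label{norm}
\Delta U=h(V),\qquad\Delta V\geq\chi_{\{U\geq1\}}\qquad\text{in }B(0,1),
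\end{equation}
where $h\geq0$ is continuous and nondecreasing and $\chi$ denotes an indicator function. Let $m(t)=\max_{\bar B(0,t)}V$, and let $\mu$ be as in Lemma~\ref{basic}\emph{(iii)}. All constants in this subsection are positive and depend only on $N$.

The next lemma shows that $\mu$ must increase across any thin shell on which $h(m(t))$ is roughly constant, provided that the width of the shell matches this constant.

\begin{lemma}\label{layer}
There are constants $L$ and $\eta$ such that the following holds under \eqref{norm}. If $[t-\ell,t+\ell]\subseteq[T,2T]\subset(0,1)$ and
\[
L^2/\ell^2\leq h(m(t-\ell))\leq h(m(t+\ell))\leq4L^2/\ell^2,
\]
then $\mu(t+\ell)-\mu(t-\ell)\geq\eta\min\{\mu(T),\,\ell\,T^{N-1}\}$.
\end{lemma}
\textbf{Proof:} Let $H(|y|)$ be the radial harmonic function on $\{t-\ell\leq|y|\leq t+\ell\}$ with $H(t\pm\ell)=m(t\pm\ell)$. Then $H'(\sigma)=\bar\mu\,\sigma^{1-N}$, where $\mu(t-\ell)\leq\bar\mu\leq\mu(t+\ell)$. Choose $y_0$ with $|y_0|=t$ and $V(y_0)=m(t)$. The function $\varphi(y)=H(|y|)-V(y)$ is superharmonic. By the maximum principle it is nonnegative on the shell, and in particular on $\bar B(y_0,\ell)$. Moreover,
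\[
D:=\varphi(y_0)=\int_{t-\ell}^t(\bar\mu-\mu(\sigma))\,\sigma^{1-N}d\sigma\leq\ell\,T^{1-N}\big(\mu(t+\ell)-\mu(t-\ell)\big).
\]
Let $E=2^{-N}\ell\,T^{1-N}\mu(T)$. It suffices to show that $D<E/2$ implies $D\geq c_2\ell^2$ for some constant $c_2$, since we may then take $\eta=\min\{2^{-N-1},c_2\}$.

Suppose that $D<E/2$. On $B(y_0,\ell/2)$ we have
\[
H(|y|)\geq m(t-\ell)+\tfrac12\,\ell\,(2T)^{1-N}\mu(T)=m(t-\ell)+E .
\]
The average of $\varphi$ over this ball is at most $D$. By Markov's inequality, $\varphi<E$ on at least half of the ball. On that half $V\geq m(t-\ell)$, and so $h(V)\geq L^2/\ell^2$. Lemma~\ref{basic}\emph{(i)}, applied to $U$ on $\bar B(y_0,3\ell/4)$, now provides a point $z$ with
\[
|z-y_0|=3\ell/4,\qquad U(z)\geq c_1L^2,
\]
where $c_1$ does not depend on $L$.

On all of $B(y_0,\ell)$ we have $V\leq m(t+\ell)$, and hence $\Delta U\leq4L^2/\ell^2$. Fix $\varepsilon\in(0,1/8]$ with $4\varepsilon^2\leq\kappa c_1/2$, and fix $L$ with $\kappa c_1L^2\geq2$. Lemma~\ref{basic}\emph{(ii)} on $\bar B(z,\varepsilon\ell)$ gives
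\[
U\geq\kappa c_1L^2-4\varepsilon^2L^2\geq1\quad\text{on }B(z,\varepsilon\ell/2)\subset B(y_0,7\ell/8).
\]
Thus $\Delta(-\varphi)=\Delta V\geq\chi_{B(z,\varepsilon\ell/2)}$. Applying Lemma~\ref{basic}\emph{(i)} to $-\varphi\leq0$ on $\bar B(y_0,\ell)$, we obtain $D\geq\kappa\ell^{2-N}|B(z,\varepsilon\ell/2)|=:c_2\ell^2$. \qed

\medskip
The function $h(m(t))$ may quadruple any number of times. However, the required width halves each time it does, so the total width lost to these changes is small.

\begin{lemma}\label{double}
Let $0<\delta\leq\min\{1/8,\,2^{-N-2}\eta\}$ and $0<T<1/2$. Under \eqref{norm}, if
\begin{equation}\label{ind}
\mu(T)\geq\delta T^N\qquad\text{and}\qquad h(m(T))\geq\frac{L^2}{\delta^2T^2},
\end{equation}
then \eqref{ind} also holds with $2T$ in place of $T$.
\end{lemma}
\textbf{Proof:} The second inequality persists by monotonicity. Let $\Lambda=h(m(T))$ and $\ell_j=2^{-j}L/\sqrt\Lambda$, so that $\ell_j\leq2^{-j}\delta T$. The sets
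\[
J_j=\{t\in[T,2T]:4^j\Lambda\leq h(m(t))<4^{j+1}\Lambda\},\qquad j\geq0,
\]
are intervals that partition $[T,2T]$, and only finitely many are nonempty. In the closure of $J_j$ we place as many closed intervals of length $2\ell_j$, with disjoint interiors, as possible. The total length left uncovered is at most $\sum_j2\ell_j\leq4\delta T\leq T/2$. The half-lengths of the intervals placed therefore sum to at least $T/4$.

Since $h\circ m$ is continuous, each interval placed in the closure of $J_j$ satisfies the assumptions of Lemma~\ref{layer} with $\ell=\ell_j$. Since $\ell_jT^{N-1}\leq\delta T^N\leq\mu(T)$, the function $\mu$ increases across it by at least $\eta\,\ell_jT^{N-1}$. Summing these increments gives $\mu(2T)\geq\eta T^N/4\geq\delta(2T)^N$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{key}:} Define
\[
c_3=\kappa\,2^{2-N}|B(0,1/2)|,\qquad\delta=\min\Big\{\frac18,\,\frac{\eta}{2^{N+2}},\,\frac{c_3}{2\cdot3^N}\Big\},\qquad A=\frac{1+L^2/\delta^2}{\kappa}.
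\]
If $u(x)=0$, then $\Delta v\geq g(0)$ gives the result for any $c\leq1/(2N)$. Otherwise let $\alpha=u(x)/A$ and
\[
U(y)=\frac{u(x+\rho y)}{\alpha},\qquad V(y)=\frac{v(x+\rho y)}{\rho^2g(\alpha)},\qquad h(t)=\frac{\rho^2f(\rho^2g(\alpha)\,t)}{\alpha}.
\]
Then \eqref{norm} holds and $U(0)=A$.

Let $t_*$ be the largest $t\in(0,1/16]$ with $t^2h(m(t))\leq L^2/\delta^2$. By Lemma~\ref{basic}\emph{(ii)}, $U\geq\kappa A-L^2/\delta^2=1$ on $B(0,t_*/2)$. Choose $y_1$ with $|y_1|=t_*$ and $V(y_1)=m(t_*)$. Since $B(0,t_*/2)\subset B(y_1,7t_*/4)$, Lemma~\ref{basic}\emph{(i)} for $V$ on $\bar B(y_1,2t_*)$ gives
\[
c_3t_*^2\leq m(3t_*)-m(t_*)\leq2t_*^{2-N}\mu(3t_*).
\]
Hence $\mu(3t_*)\geq\delta(3t_*)^N$.

We claim that $\mu(T)\geq\delta T^N$ for some $T\in[3/16,3/8]$. If $t_*=1/16$, we take $T=3t_*$. If $t_*<1/16$, then $t_*^2h(m(t_*))=L^2/\delta^2$ by continuity. In this case \eqref{ind} holds at $T=3t_*$, and the claim follows by repeated use of Lemma~\ref{double}. Consequently,
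\[
m(1)-V(0)\geq\int_{1/2}^1\mu(\sigma)\,\sigma^{1-N}d\sigma\geq\tfrac12\,\delta\,(3/16)^N=:c_4 .
\]
The theorem follows with $c=\min\{c_4,1/A,1/(2N)\}$. \qed

\subsection{Entire solutions and universal bounds}\label{Uni}

For longer cycles, and for subsolutions, we use the following growth assumption:
\begin{itemize}
\item[(A)] there is $Q>1$ such that $f_i(Qt)\geq2f_i(t)$ for all $t\geq1$ and all $i$.
\end{itemize}
It places no upper limit on the growth of the $f_i$. It holds, for instance, if each $f_i$ is either convex and unbounded, or regularly varying with positive index.

\begin{theorem}\label{main}
Suppose that $n\leq2$ or that (A) holds. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $R_0<\infty$;
\item[(ii)] every entire solution is identically zero;
\item[(iii)] solutions are universally bounded.
\end{itemize}
In addition, there is $c>0$ such that, for every solution in an open set $\Omega$ and every $k$ with $\bm a_k\geq\bm 1$,
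\begin{equation}\label{est}
\dist(x,\partial\Omega)>2nR_k/c\quad\Longrightarrow\quad\bm u(x)\leq\bm a_k/c .
\end{equation}
When $n\leq2$, the constant $c$ depends only on $N$. Under (A), all of these assertions also hold for subsolutions, with $c$ depending only on $N$ and $Q$.
\end{theorem}
\textbf{Proof:} If $n\leq2$, every solution is $c$-propagating by Theorem~\ref{key}, applied to $(u_1,u_2)$ and to $(u_2,u_1)$.

Under (A) we follow \cite{BGY13} in using the mean value inequality with a small exponent, which goes back to \cite{FS72}. It states that for each $p>0$ there is $C=C(N,p)$ such that $w(y)^p\leq C\av_{B(y,\sigma)}w^p$ for every nonnegative continuous subharmonic function $w$ near $\bar B(y,\sigma)$; see \cite[Section~2.2]{BGY13}. Take $p=\log2/\log Q$. Iterating (A) gives
\[
f_i(t)\geq\tfrac12f_i(\alpha)\big((t/\alpha)^p-1\big),\qquad t\geq0,\ \alpha\geq1 .
\]
Let $\bm u$ be a subsolution and suppose that $\alpha:=(2C)^{-1/p}u_{i+1}(y)\geq1$. The average of $(u_{i+1}/\alpha)^p$ over $B(y,7\sigma/8)$ is then at least $2$, and so that of $f_i(u_{i+1})$ is at least $f_i(\alpha)/2$. By Lemma~\ref{basic}\emph{(i)}, $\bm u$ is $c$-propagating for some $c=c(N,Q)$.

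In both cases, if $R_0<\infty$, then Lemma~\ref{climb} yields \eqref{est} and \emph{(ii)}. Since $R_k\to0$, \eqref{est} implies \emph{(iii)}. If $R_0=\infty$, then \eqref{est} is vacuous. Theorem~\ref{radthm} then provides entire solutions with arbitrarily large values at the origin, so \emph{(ii)} and \emph{(iii)} both fail. \qed

\medskip
The bound \eqref{est} is sharp up to constants, because by Lemma~\ref{slow} there is a solution in $B(0,R_k/6)$ with $\bm u(0)=\bm a_k/4$. Applying Theorem~\ref{main} to the ladder of Lemma~\ref{integral} with $s_0=s$, we obtain an explicit statement for two equations.

\begin{corollary}\label{cor}
System \eqref{two} has a nontrivial entire solution if and only if the integral in \eqref{crit} diverges. There is $C=C(N)$ such that, for every solution in $\Omega$ and every $s\geq\max\{F(1),G(1)\}$,
\[
\dist(x,\partial\Omega)>C\big(\varrho(s)+I(s)\big)\quad\Longrightarrow\quad u(x)\leq C\,G^{-1}(s),\quad v(x)\leq C\,F^{-1}(s).
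\]
\end{corollary}

\subsection{Three or more equations}\label{Cex}

In Lemma~\ref{layer}, the function whose growth we wanted to prove also controlled $\Delta U$ from both sides. We lose this control if the first equation becomes an inequality, or if the cycle contains a third function. We now show that the conclusion is lost as well.

\begin{theorem}\label{counter}
Let $N\geq2$.
\begin{itemize}
\item[(i)] For every $n\geq3$ there are $f_1,\dots,f_n$ such that $R_0<\infty$ but solutions are not universally bounded.
\item[(ii)] For $n=2$ there are $f_1,f_2$ such that $R_0<\infty$ but subsolutions are not universally bounded.
\end{itemize}
\end{theorem}

We work in the square $S=[0,1]^2$ and identify $(x_1,x_2)$ with $z=x_1+\mathrm ix_2\in\mbC$. We use Mergelyan's theorem \cite[Theorem~20.5]{Rud87}: if $\Gamma\subset\mbC$ is compact with connected complement, then every function that is continuous on $\Gamma$ and holomorphic in its interior is a uniform limit of polynomials on $\Gamma$.

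\begin{lemma}\label{block}
For every $\Lambda>0$ and $\theta\in(0,1)$ there are smooth functions $v$ and $w$ on $\mbC$ such that
\[
\Delta v=1,\qquad\Delta w=\Lambda+e^v,\qquad w\geq0\text{ on }S,\qquad|S\cap\{w>1\}|\leq\theta .
\]
\end{lemma}
\textbf{Proof:} Choose a positive integer $\nu$ with $\nu^2\geq4\Lambda$, and let $d=\theta/(4\nu)$. Define the rectangles
\begin{align*}
X_j&=[0,1]\times\big[\tfrac{j-1}\nu+2d,\ \tfrac j\nu-2d\big],\qquad
X_j^+=[0,1]\times\big[\tfrac{j-1}\nu+d,\ \tfrac j\nu-d\big],&&1\leq j\leq\nu,\\
Y_j&=S\cap\big\{|x_2-\tfrac j\nu|\leq d\big\},&&0\leq j\leq\nu .
\end{align*}
The $X_j^+$ and the $Y_j$ together cover $S$. The $X_j$ and the $Y_j$ are pairwise disjoint, and the $X_j$ have total area $1-\theta$.

The $X_j^+$ are pairwise disjoint and their union has connected complement. On $X_j^+$ the function $\frac14+\frac\Lambda2(x_2-j/\nu)^2-\frac\Lambda2x_2^2$ is affine, so it is the real part of a holomorphic function. By Mergelyan's theorem there is a polynomial $q$ such that $w_1=\frac\Lambda2x_2^2+\re q$ differs from $\frac14+\frac\Lambda2(x_2-j/\nu)^2$ by at most $\frac18$ on $X_j^+$, for every $j$. Thus
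\[
\Delta w_1=\Lambda,\qquad0\leq w_1\leq\tfrac12\quad\text{on each }X_j^+ .
\]
Let $M=\max_S|w_1|$. We now construct a nonnegative function that is small on the $X_j$ and at least $M$ on the $Y_j$.

Let $\Gamma$ be the comb that consists of the segment $\{-1\}\times[0,1]$, the rectangles $X_j$ and $Y_j$, and the horizontal segments joining the midpoint of the left side of each rectangle to $\{-1\}\times[0,1]$. Its complement is connected. Let $\psi:\Gamma\to(0,\infty)$ be continuous and equal to $1/20$, except in the interiors of the horizontal segments leading to the $Y_j$. On each of these we require $\int\psi\,dx_1\geq2\sqrt M+1$. Mergelyan's theorem, applied to $\log\psi$, gives a polynomial $p$ with $|e^p-\psi|\leq1/20$ on $\Gamma$. Define
\[
v=2\re p+\frac{|z|^2}4,\qquad\Phi_l(z)=\int_{-1}^z\zeta^le^{p(\zeta)}d\zeta,\qquad w_2=\sum_{l\geq0}\frac{|\Phi_l|^2}{4^{l+1}\,l!}.
\]
The series converges locally uniformly, together with its derivatives. Since $\Delta|\Phi_l|^2=4|\Phi_l'|^2$, we have $\Delta w_2=|e^p|^2e^{|z|^2/4}=e^v$. We also have $\Delta v=1$.

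Each point of a rectangle is joined to $-1$ by a path in $\Gamma$ of length less than $4$, which uses only the horizontal segment of that rectangle and on which $|\zeta|\leq\sqrt2$. If the point lies in some $X_j$, then $|e^p|\leq1/10$ along the path. Hence $|\Phi_l|\leq\frac25\,2^{l/2}$ and $w_2\leq e^{1/2}/25\leq\frac12$ on $X_j$. If the point lies in some $Y_j$, then $|\Phi_0|\geq2\sqrt M+1-\frac1{20}-\frac3{10}\geq2\sqrt M$. Hence $w_2\geq M$ on $Y_j$. The function $w=w_1+w_2$ is therefore nonnegative on $S$ and at most $1$ on each $X_j$. \qed

\begin{lemma}\label{last}
Let $n\geq2$ and suppose that $f_1,\dots,f_{n-1}$ are unbounded. Then $f_n$ can be chosen so that $f_n=1$ on $[0,1]$ and $R_0<\infty$.
\end{lemma}
\textbf{Proof:} For each $j\geq1$ there is $y_j$ with $\Psi(2^{-j},y_j)\geq2^{j+1}$. Take $f_n$ continuous and nondecreasing, equal to $1$ on $[0,1]$, and with $f_n(2^j)\geq y_j$. By \eqref{bal}, $r(t)\leq2^{-j}\leq2/t$ for $t\in[2^j,2^{j+1}]$. The ladder of Lemma~\ref{ladder} with $t_0=2$ has $t_k\geq2^{k+1}$, and so $r_k\leq2^{-k}$. \qed

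\medskip
\noindent\textbf{Proof of Theorem~\ref{counter}:} It suffices to treat $N=2$, since we may take functions that do not depend on the other variables. Let $\Lambda_1=1$. Recursively, let $(v^{(k)},w^{(k)})$ be given by Lemma~\ref{block} with $\Lambda=\Lambda_k$ and $\theta=2^{-k}$, and set
\[
W_k=\max_S|v^{(k)}|,\qquad\Lambda_{k+1}=\Lambda_k+e^{W_k}.
\]
Note that $\Lambda_k\geq k$.

Each $w^{(k)}$ is bounded on $S$, and $|S\cap\{w^{(k)}>1\}|\to0$. We can therefore choose $1\leq\xi_1<\xi_2<\cdots$ tending to infinity such that $|S\cap\{w^{(k)}>\xi_j\}|\leq4^{-j}$ for all $j$ and $k$. For $\varepsilon>0$ let
\[
f_1(t)=\varepsilon\Big(1+\sum_{j\geq1}\min\{(t-\xi_j)^+,1\}\Big).
\]
This function is continuous, positive, nondecreasing and unbounded, and $\|f_1(w^{(k)})\|_{L^2(S)}\leq2\varepsilon$ for all $k$. Define
\[
u_2^{(k)}=w^{(k)},\qquad u_1^{(k)}(x)=\frac12+\frac1{2\pi}\int_S\log|x-y|\;f_1(w^{(k)}(y))\,dy .
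\]
By the Cauchy--Schwarz inequality we can fix $\varepsilon$ so that $0\leq u_1^{(k)}\leq1$ on $S$ for every $k$. In the interior of $S$ we have $\Delta u_1^{(k)}=f_1(u_2^{(k)})$.

\emph{(i).} Choose numbers $P_k$ with $P_1-W_1\geq1$ and $P_{k+1}-W_{k+1}\geq P_k+W_k+1$. Let
\[
f_2(t)=\Lambda_k+e^{t-P_k}\qquad\text{for }|t-P_k|\leq W_k .
\]
We extend $f_2$ linearly between these intervals, and by a constant to the left of the first. By the choice of $\Lambda_{k+1}$, it is nondecreasing and unbounded. Let $f_i(t)=\max\{1,t\}$ for $3\leq i<n$, and take $f_n$ from Lemma~\ref{last}, so that $R_0<\infty$. Set
\[
u_3^{(k)}=P_k+v^{(k)},\qquad u_i^{(k)}=|z|^2/4\quad\text{for }4\leq i\leq n .
\]
On $S$ we have $\Delta u_2^{(k)}=\Lambda_k+e^{v^{(k)}}=f_2(u_3^{(k)})$. For $3\leq i\leq n$ the function $u_{i+1}^{(k)}$ maps $S$ into $[0,1]$, so $\Delta u_i^{(k)}=1=f_i(u_{i+1}^{(k)})$. Each $\bm u^{(k)}$ is thus a solution of the same system in the interior of $S$, while $u_3^{(k)}\geq k$ throughout $S$.

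\emph{(ii).} Now let $n=2$ and take $f_2$ from Lemma~\ref{last}. Then $\Delta u_2^{(k)}\geq\Lambda_k\geq1=f_2(u_1^{(k)})$, so $(u_1^{(k)},u_2^{(k)})$ is a subsolution in the interior of $S$. By Lemma~\ref{basic}\emph{(i)}, the maximum of $u_2^{(k)}$ over the circle of radius $1/4$ about the centre of $S$ tends to infinity with $k$. \qed

\section{Illustrations}\label{Ill}

We evaluate \eqref{crit} in two examples and then state what remains open. The notation $\asymp$ means that the ratio of the two sides lies between positive constants for large $s$.

\paragraph{Example 1}
Let $f(t)=t^p\log^\alpha(e+t)$ and $g(t)=t^q\log^\beta(e+t)$, where $p,q>0$ and $\alpha,\beta\geq0$. Here $a'\asymp a/s$ and $b'\asymp b/s$, so the integrand in \eqref{crit} is comparable to $\varrho(s)/s$, and
\[
\varrho(s)^2\asymp s^{\frac{1-pq}{(p+1)(q+1)}}\,(\log s)^{-\frac\alpha{p+1}-\frac\beta{q+1}} .
\]
By Corollary~\ref{cor}, there is no nontrivial entire solution if and only if
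\[
pq>1,\qquad\text{or}\qquad pq=1\ \text{ and }\ \frac\alpha{p+1}+\frac\beta{q+1}>2 .
\]
When $\alpha=\beta=0$ and $pq>1$, the corollary gives $u(x)\leq C\dist(x,\partial\Omega)^{-2(p+1)/(pq-1)}$ near the boundary, in agreement with \cite{BGY13}. When $p=q=1$ and $\alpha=0$, the threshold $\beta>4$ agrees with the one found in \cite{KS19} for fourth order inequalities.

\paragraph{Example 2}
Let $f(t)=\log^\gamma(1+t)$ and $g(t)=\exp(t^\lambda)$, where $\gamma,\lambda>0$. Assumption (A) fails, so for solutions without symmetry we rely on Theorem~\ref{key}. We have
\[
a\asymp(\log s)^{1/\lambda},\qquad g(a)\asymp s(\log s)^{1-1/\lambda},\qquad b\asymp s(\log s)^{-\gamma},\qquad f(b)\asymp(\log s)^\gamma .
\]
The integrand in \eqref{crit} is comparable to $s^{-1}(\log s)^{-1-(\gamma-1/\lambda)/2}$. A nontrivial entire solution therefore exists if and only if $\gamma\lambda\leq1$. The simpler integral $\int^\infty\varrho(s)\,ds/s$ of Example~1 converges only for $\gamma>2+1/\lambda$, so it gives the wrong threshold here. It counts the doublings of $s$, whereas the ladder counts only those of the slower component $u$.

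\medskip
Two questions are left open by our results.
\begin{itemize}
\item[\emph{(i)}] If $n\geq3$ and (A) fails, does $R_0<\infty$ still exclude nontrivial entire solutions? The solutions in Theorem~\ref{counter} are nonnegative only over a fixed square, so they do not decide this.
\item[\emph{(ii)}] For $n\geq3$, how far can (A) be weakened before the universal bound is lost? Our counterexample uses one nonlinearity that grows very slowly and another that grows very irregularly.
\end{itemize}

\end{document}
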